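# Invariants of hypersurface singularities along a complete intersection

Claude

*Autonomous unpublished manuscript*

## Introduction

Siersma and Pellikaan ([16], [17], [15]) approached non-isolated hypersurface singularities by fixing the singular locus. Let the ideal $I$ define an isolated complete intersection singularity (ICIS) $\Sigma\subset\mathbf C^n$ of dimension $q\ge1$. The simplest functions in $I^2$ are the $A(q)$ and $D(q,p)$ singularities, and the functions of finite extended codimension are those with no other singularities away from the origin. Gaffney [8] showed that a $D(q,p)$ singularity has Milnor fiber homotopy equivalent to $S^{n-q+p-1}$, and Lê numbers $\lambda^{q-i}=2^i\binom pi$.

For functions of finite extended codimension, the Milnor fiber has been determined one value of $q$ at a time. It is a bouquet of spheres by work of Siersma for $q=1$ ([16], [17]), of Zaharia and Némethi for $q=2$ ([18], [14]), and of Fernández de Bobadilla and Marco-Buzunáriz for $q=3$ [6]. Shubladze and Némethi treated the case where $\Sigma$ is a hypersurface (see the introduction of [6]). It is conjectured in [6] that the Milnor fiber is a bouquet of spheres for every $q$. As far as we know, this has remained open for $q\ge4$. The Lê numbers of these functions are studied for $q=1$ in [9], and their fixed Lê cycles are described for all $q$ in [5].

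In this note we prove the conjecture and extend both of Gaffney's calculations. We work with a class of germs, called admissible, which properly contains the germs of finite extended codimension. Let $p$ be the corank at the origin of the transversal Hessian of an admissible germ $f$. We show in Theorem 1.5 that its Milnor fiber is
$$
M(f)\simeq S^{n-q+p-1}\vee\bigvee_\mu S^{n-1}\quad\text{if }p<q,
\qquad
M(f)\simeq\bigvee_\mu S^{n-1}\quad\text{if }p\ge q .
$$
The only exception is the obvious one: the square of a function with an isolated singularity, whose Milnor fiber is two disjoint bouquets. The proof realizes $f$ as a section of a singularity of type $D(q',p)$ in more variables and applies a Lefschetz theorem.

We then compute all the Lê numbers, and hence $\mu$, from the equation of $f$ (Theorem 1.7 and Corollary 1.8). There are two applications. First, Gaffney's values $2^i\binom pi$ are lower bounds for the Lê numbers of every admissible germ, and we determine exactly which germs attain them all (Theorem 1.9). Second, for homogeneous germs we give a closed formula in terms of the degrees, of which Gaffney's formula is the cubic case with $\Sigma$ linear (Proposition 1.10).

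## 1. The Milnor fiber and the Lê numbers of admissible germs

Let $g=(g_1,\dots,g_k)^t$ generate the ideal $I$ of an ICIS $(\Sigma,0)\subset(\mathbf C^n,0)$, where $k\ge1$ and $q=n-k\ge1$. Every $f\in I^2$ can be written
$$f=g^tHg$$
with $H$ a symmetric $k\times k$ matrix of holomorphic germs. Since $g$ is a regular sequence, $H|_\Sigma$ is determined by $f$ and $g$. A change of generators replaces $H$ by $B^tHB$ with $B$ invertible. We put $p=\dim\ker H(0)$, and we write $M(f)$ for the Milnor fiber of $f$ at $0$.

For $a,b\in\mathbf C^k$, consider the covector
$$\omega_x(a,b)=2\,a^t\,dg(x)+b^t\,dH(x)\,b .$$
We say that $f$ is *mild* at $x\in\Sigma$ if the equations $H(x)b=0$ and $\omega_x(a,b)=0$ force $a=b=0$. Equivalently, $dg(x)$ has rank $k$, and $b^tdH(x)b$ is nonzero on $T_x\Sigma$ for every nonzero $b\in\ker H(x)$. The second form shows that the condition does not depend on the choice of $g$ and $H$.

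We call $f$ *admissible* if, near $0$, its critical set is $\Sigma$ and it is mild at every point of $\Sigma\setminus0$. Nothing is required at the origin.

The $D(q,p)$ singularities have the normal form $y'^{\,t}Xy'+y_{p+1}^2+\dots+y_k^2$, where $y'=(y_1,\dots,y_p)^t$ and the entries of the symmetric matrix $X$ are further coordinates. They are mild at every point of $\Sigma$. More generally, let $\Theta_I$ be the module of vector fields preserving $I$. Recall that $f$ has *finite extended codimension* if $\dim_{\mathbf C}I^2/\Theta_I(f)<\infty$ ([15], [6]).

**Lemma (1.1)** *A germ of finite extended codimension is admissible.*

**Proof.** By coherence, $\Theta_I(f)=I^2$ at every point $x\ne0$ near $0$. If $x\notin\Sigma$, this says that $df(x)\ne0$.

Let $x\in\Sigma\setminus0$, so that $dg(x)$ has rank $k$. Suppose that $b\neq0$, that $H(x)b=0$, and that $b^tdH(x)b$ vanishes on $T_x\Sigma$. The rule $g^tKg\mapsto b^tK(x)b$ defines a nonzero linear form on the stalk of $I^2$ at $x$. If $\xi\in\Theta_I$ and $\xi g=Bg$, then
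$$\xi f=g^t(B^tH+HB+\xi H)g .$$
The linear form kills this element, because $H(x)b=0$ and $\xi(x)\in T_x\Sigma$. This contradicts $\Theta_I(f)=I^2$. ∎

The converse is false. The germ $\sum_{l=1}^p x_ly_l^2$ is mild everywhere. For $p\ge3$ it has infinite codimension, since $y_1y_2\notin\Theta_I(f)$ at any point with $x_1=x_2=0$ and $y=0$.

Our first tool compares the Milnor fiber of a function with that of an unfolding. Its hypothesis says that, off the origin, the derivatives with respect to the parameters are integrally dependent on the other derivatives. For one parameter the result is a form of Lê's attaching theorem [11]. The index estimate in the proof is the one in Bott's proof of the Lefschetz theorem [2].

**Proposition (1.2)** *Let $F:(\mathbf C^n\times\mathbf C^N,0)\to(\mathbf C,0)$ be a holomorphic function of $(x,u)$, with $f=F(\cdot,0)\not\equiv0$. Suppose that for every $x\ne0$ near $0$ with $f(x)=0$, an inequality $|d_uF|\le C|d_xF|$ holds in a neighborhood of $(x,0)$. Then the pair $(M(F),M(f))$ is $(n-1)$-connected.*

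**Proof.** Fix a Milnor radius $r<1$ for both $F$ and $f$.

*Step 1: the boundary.* By [10], $F^{-1}(0)$ has a stratification satisfying Thom's condition $a_F$. This means that every limit of $dF/|dF|$ at a point of a stratum annihilates the tangent space of that stratum. Refine it so that $f^{-1}(0)\times0$ is a union of strata. Choose $\epsilon<r/2$ so small that the sphere $|x|=\epsilon$ in $\mathbf C^n$ is transverse to these strata.

We claim that there are $0<\delta<r/2$ and $\eta_0>0$ such that $d_xF$ is not a complex multiple of $\sum\bar x_i\,dx_i$ at any point with
$$|x|=\epsilon,\qquad |u|\le\delta,\qquad 0<|F|\le\eta_0 .$$
Otherwise, points where it is such a multiple converge to some $(x,0)$ with $|x|=\epsilon$ and $f(x)=0$. Along a subsequence, $dF/|dF|$ tends to a covector $\xi$. By hypothesis, the restriction of $\xi$ to $\mathbf C^n\times0$ is nonzero, so it is a nonzero multiple of $\sum\bar x_i\,dx_i$. It annihilates the tangent space of the stratum through $(x,0)$, which contradicts the choice of $\epsilon$. This proves the claim.

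It follows that, for $0<|\eta|\le\eta_0$,
$$Y=\{F=\eta,\ |x|\le\epsilon,\ |u|<\delta\}$$
is a manifold of complex dimension $n+N-1$ with boundary $\partial Y=Y\cap\{|x|=\epsilon\}$, and that $u:\partial Y\to\mathbf C^N$ is a submersion.

*Step 2: Morse theory.* Put
$$\varphi=|u|^2e^{-|x|^2-|u|^2},\qquad c_0=\delta^2e^{-\epsilon^2-\delta^2},\qquad Y_c=Y\cap\{\varphi\le c\}.$$
The set $Y_c$ is compact for $c<c_0$. Since $\eta$ is a regular value of $f$, the map $u$ is a submersion along $Y_0$, both on $Y$ and on $\partial Y$. Hence $Y_{c'}$ is a tubular neighborhood of $Y_0$ for small $c'>0$. Choose a regular value $c\in(c_0/2,c_0)$ of $\varphi|_Y$.

On $\partial Y$, the function $\varphi$ depends only on $u$, and as a function of $u$ it has no critical point with $0<|u|<1$. So $\varphi|_{\partial Y}$ has no critical point with $\varphi>0$, and there is a gradient-like vector field tangent to $\partial Y$.

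At an interior critical point with $u\ne0$, let
$$T=\{\zeta\in TY:\ du(\zeta)\in\mathbf Cu\}.$$
This space has complex dimension at least $(n+N-1)-(N-1)=n$. The Levi form of $\log|u|^2$ vanishes on $T$, so that of $\log\varphi$ is negative definite on $T$. Thus the real Hessian $Q$ of $\varphi$ satisfies $Q(\zeta)+Q(\sqrt{-1}\,\zeta)<0$ for all nonzero $\zeta\in T$. A real subspace $T_+\subset T$ on which $Q\ge0$ therefore has $T_+\cap\sqrt{-1}\,T_+=0$. Hence $Q$ has at least $n$ negative eigenvalues.

This bound persists under a $C^2$-small perturbation, supported in the interior, which makes $\varphi$ a Morse function on $Y_c\setminus Y_{c'}$. So, up to homotopy, $Y_c$ is obtained from $Y_0$ by attaching cells of dimension at least $n$. The pair $(Y_c,Y_0)$ is therefore $(n-1)$-connected.

*Step 3: comparison with balls.* Choose $r'>0$, independently of $\eta$, so that the ball of radius $r'$ lies in $\{|x|\le\epsilon,\ |u|<\delta,\ \varphi\le c_0/2\}$. For small $\eta$, the pair $(M(F),M(f))$ computed with radius $r'$ includes into the pair computed with radius $r$ by a homotopy equivalence. This inclusion factors through $(Y_c,Y_0)$. Hence the pair is $(n-1)$-connected. ∎

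We apply this to the unfolding
$$F(x,u)=y^tXy,\qquad y=g(x)+v,\qquad X=H(x)+A,$$
where $u=(v,A)$, with $v\in\mathbf C^k$ and $A$ a symmetric matrix. A similar unfolding is used in [6] to produce a generic deformation of $f$. Here we regard $F$ as a single function of all the variables. This amounts to comparing $M(f)$ with the Milnor fiber of a model function, a point of view developed in cohomology by Damon [3].

**Lemma (1.3)** *If $f$ is admissible, then $F$ satisfies the hypothesis of Proposition 1.2, and $M(F)\simeq S^{k+p-1}$.*

**Proof.** If $x_0\notin\Sigma$, then $d_xF(x_0,0)\ne0$ and the inequality is clear.

Let $x_0\in\Sigma\setminus0$, and put $s=|Xy|+|y|^2$. Then $|d_uF|$ is at most a constant times $s$. If the inequality fails at $x_0$, there is a sequence tending to $(x_0,0)$ along which $s>0$ and $|d_xF|/s\to0$. Put
$$a=Xy/s,\qquad b=y/\sqrt s .$$
Then
$$|a|+|b|^2=1,\qquad Xb=\sqrt s\,a,\qquad d_xF/s=\omega_x(a,b).$$
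Since $s\to0$, a subsequence yields a limit $(a,b)\ne0$ with $H(x_0)b=0$ and $\omega_{x_0}(a,b)=0$. This contradicts mildness at $x_0$.

For the second assertion, note that $(x,y,X-H(0))$ is a coordinate system. After a linear change of $g$ we have $H(0)=\mathrm{diag}(0_p,1_{k-p})$. Write $y=(y',y'')$, and write $X$ in the corresponding blocks. Completing squares gives
$$F=y'^{\,t}\widetilde Xy'+(\text{a sum of $k-p$ squares of new coordinates}),$$
where $\widetilde X=X_{11}-X_{12}X_{22}^{-1}X_{12}^t$ replaces $X_{11}$ in the coordinate system.

This is the normal form of type $D(q',p)$, so $M(F)\simeq S^{k+p-1}$ by [8, Corollary 1.2]. The argument there, which uses a technique of [4], is that $\{y'^{\,t}\widetilde Xy'=1\}$ is an affine bundle over $\mathbf C^p\setminus0$, and that each square suspends the fiber once. For $p=0$ the fiber is that of a sum of $k$ squares, namely $S^{k-1}$. ∎

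**Lemma (1.4)** *Let $K$ be a finite CW complex of dimension at most $n-1$, and let $\phi:K\to S^m$ be an $(n-1)$-connected map, with $m\ge1$ and $n\ge2$. If $m\ge n-1$, then $K$ is homotopy equivalent to a bouquet of $(n-1)$-spheres. If $m\le n-2$, then $K\simeq S^m\vee\bigvee S^{n-1}$.*

**Proof.** If $m\ge n-1$, then $K$ is $(n-2)$-connected, and the assertion is standard.

Let $m\le n-2$. Since $\pi_m(\phi)$ is bijective, there is a cellular map $\sigma:S^m\to K$ with $\phi\sigma\simeq\mathrm{id}$. Replace $K$ by the mapping cylinder of $\sigma$, which still has dimension at most $n-1$. The map $\pi_i(\sigma)$ is bijective for $i\le n-2$. So $(K,S^m)$ is $(n-2)$-connected, and $\pi_{n-1}(K)\to\pi_{n-1}(K,S^m)$ is onto.

Let $R=\mathbf Z[\pi_1(S^m)]$. By the Hurewicz theorem, $\pi_{n-1}(K,S^m)$ is the only nonzero relative homology group of the pair of universal covers. The relative cellular chain complex consists of finitely generated free $R$-modules and is exact except in its top degree $n-1$. Hence this group is a finitely generated projective $R$-module. The ring $R$ is $\mathbf Z$ or the group ring of an infinite cyclic group, so such a module is free [1].

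Lift a basis to $\pi_{n-1}(K)$. The resulting map $S^m\vee\bigvee S^{n-1}\to K$ is an isomorphism on $\pi_1$ and on the homology of the universal covers. By Whitehead's theorem it is a homotopy equivalence. ∎

**Theorem (1.5)** *Suppose $f$ is admissible, for instance of finite extended codimension, and $(k,p)\ne(1,0)$. Then there is an integer $\mu\ge0$ such that*
$$
M(f)\simeq
\begin{cases}
S^{n-q+p-1}\vee\bigvee_\mu S^{n-1}, & p<q,\\[2pt]
\bigvee_\mu S^{n-1}, & p\ge q.
\end{cases}
$$

**Proof.** The fiber $M(f)$ has the homotopy type of a finite CW complex of dimension at most $n-1$ [13]. By Proposition 1.2 and Lemma 1.3, it has an $(n-1)$-connected map to $S^m$, where $m=k+p-1=n-q+p-1\ge1$. We have $m\le n-2$ exactly when $p<q$. Now apply Lemma 1.4. ∎

If $(k,p)=(1,0)$, then $f=g_1^2$ for a suitable generator $g_1$, and $M(f)$ is two disjoint copies of the bouquet $M(g_1)$. With this case read componentwise, Theorem 1.5 proves the conjecture of [6].

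It remains to find $\mu$, which we do by computing the Lê numbers.

We recall their definition from [12]. Take generic linear coordinates $x_1,\dots,x_n$ on a small ball $U$, and write $\partial_i=\partial/\partial x_i$. The polar cycle $\Gamma^j$ is the closure of $V(\partial_{j+1}f,\dots,\partial_nf)\setminus\Sigma$, with its multiplicities. In particular $\Gamma^0=0$. The Lê cycle $\Lambda^j$ is defined by
$$\Gamma^{j+1}\cdot V(\partial_{j+1}f)=\Gamma^j+\Lambda^j .$$
The cycles $\Gamma^j$ and $\Lambda^j$ have dimension $j$ and meet $V(x_1,\dots,x_j)$ at most at $0$. Their intersection numbers with this plane are $\gamma^j$ and $\lambda^j$. We have $\lambda^j=0$ for $j>q$, and Massey proved that
$$\widetilde\chi(M(f))=\sum_{j=0}^q(-1)^{n-1-j}\lambda^j .$$

We also use localized intersection numbers. Let $s_1,\dots,s_m$ be sections of line bundles $L_1,\dots,L_m$ on a complex space $Y$ of pure dimension $m$. Suppose their common zero set $Z$ is compact; below it is always projective. We write $[s_1,\dots,s_m]_Y$ for the degree of the localized top Chern class of $\bigoplus L_i$. This number has the following standard properties ([7], Sections 10.2, 14.1 and 19.2).

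(i) If $Z$ is finite, it counts the zeros with multiplicity. If $Y$ is compact, it equals $\int_Y\prod c_1(L_i)$.

(ii) It is unchanged by deformations of the sections whose zeros stay in a compact set, and by pullback to a proper modification of $Y$.

(iii) It is additive when a section is written as a product. If $s_1$ is not a zero divisor, it equals $[s_2,\dots,s_m]_{V(s_1)}$.

(iv) It is non-negative if the bundles $L_i|_Z$ are globally generated. It is positive if they are also ample and $Z\ne\emptyset$. This is [7, Theorem 12.1], applied to the normal cone of $Z$.

Gaffney's calculation rescales $y$ and passes to the incidence variety $Xy=0$ in a product with projective space. We adapt that idea by rescaling both $g$ and $Hg$, with the weights $1$ and $2$ that appeared in Lemma 1.3. To stay on an ordinary projective space, we substitute $a=c^2$, where $c^2$ means $(c_1^2,\dots,c_k^2)^t$.

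So let $\mathbf P=\mathbf P^{2k-1}$ have homogeneous coordinates $[b:c]$. The components
$$\omega_i=2\sum_{l=1}^k c_l^2\,\partial_ig_l+b^t(\partial_iH)b,\qquad 1\le i\le n,$$
of $\omega_x(c^2,b)$ are sections of $\mathcal O(2)$ on $U\times\mathbf P$. For $0\le j\le q$, put
$$Z_j=V(g,\ Hb,\ x_1,\dots,x_j,\ \omega_{j+2},\dots,\omega_n)\subset U\times\mathbf P .$$

**Lemma (1.6)** *Suppose $f$ is mild at every point of $\Sigma\setminus0$. For generic coordinates and small $U$, each $Z_j$ is contained in $0\times\mathbf P$.*

**Proof.** Stratify $\Sigma$ so that $\{0\}$ is a stratum and $H$ has constant rank on each stratum. By Bertini's theorem we may assume that, near $0$, all the planes $V(x_1,\dots,x_j)$ are transverse to every stratum $S\ne\{0\}$.

We claim that $dx_1,\dots,dx_{j+1}$ are independent on $T_xS$ at every point $x\in S\cap V(x_1,\dots,x_j)$ near $0$. If not, the curve selection lemma gives an arc, tending to $0$, of critical points of $x_{j+1}$ on the manifold $S\cap V(x_1,\dots,x_j)$. The function $x_{j+1}$ is constant on this arc, hence zero. This contradicts the transversality of $V(x_1,\dots,x_{j+1})$.

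Now suppose $(x,[b:c])\in Z_j$ with $x\in S\neq\{0\}$. Since $H$ has constant rank on $S$, the vector $b$ extends to a local section of $\ker H$ along $S$. Differentiating $b^tHb=0$ shows that $b^tdH(x)b$ vanishes on $T_xS$. So does $dg(x)$, and hence so does $\omega_x(c^2,b)$.

By the equations of $Z_j$, this covector is a combination of $dx_1,\dots,dx_{j+1}$. By the claim it is zero, which contradicts mildness at $x$. ∎

Let $\mathbf L$ be the total space of $\mathcal O(-1)$ over $\mathbf P$, and let $t$ be the tautological section of the pullback of $\mathcal O(-1)$ to $\mathbf L$. Thus $V(t)=\mathbf P$, and $(tb,tc):\mathbf L\to\mathbf C^{2k}$ is the blowup of the origin. Define
$$e_j=[\,g,\ Hb,\ x_1,\dots,x_j,\ \omega_{j+2},\dots,\omega_n\,]_{U\times\mathbf P},\qquad 0\le j\le q,$$
$$\nu=[\,g-tb,\ Hb-tc^2,\ \omega_1,\dots,\omega_n\,]_{U\times\mathbf L}.$$
Lemma 1.6 shows that $e_j$ is defined, and the next proof shows that $\nu$ is.

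**Theorem (1.7)** *The Lê numbers of an admissible germ are*
$$\lambda^j=2^{1-k}e_j\quad(1\le j\le q),\qquad \lambda^0=2^{1-k}e_0+2^{-k}\nu .$$

**Proof.** Let $W\subset U\times\mathbf L$ be defined by $g=tb$ and $Hb=tc^2$. For $n$ further sections, write $\langle s_1,\dots,s_n\rangle$ for $[\,g-tb,\ Hb-tc^2,\ s_1,\dots,s_n\,]_{U\times\mathbf L}$.

On $W$ we have
$$tb=g,\qquad (tc)^2=Hg,\qquad \partial_if=t^2\omega_i .$$
The first two equations show that $W\to U$ is proper. They also identify $W\cap\{t\ne0\}$ with
$$\{(x,w)\in(U\setminus\Sigma)\times\mathbf C^k:\ w_l^2=(Hg)_l(x)\text{ for all }l\},$$
which is finite and flat of degree $2^k$ over $U\setminus\Sigma$.

Consider
$$N_j=\langle x_1,\dots,x_j,\ t^2\omega_{j+1},\ \omega_{j+2},\dots,\omega_n\rangle .$$
The zeros of this system with $t=0$ form $Z_j$. A zero with $t\ne0$ would lie over a point of $\Gamma^j\cap V(x_1,\dots,x_j)$ outside $\Sigma$, and there is no such point. So $N_j$ is defined. Taking $j=0$, we see that $\nu$ is defined too.

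We compute $N_j$ in two ways. First, $t^2\omega_{j+1}$ is a function, so we may replace it by $t^2\omega_{j+1}-s$ for small $s\ne0$. All zeros then have $t\neq0$, and they form the inverse image of $\Gamma^{j+1}\cap V(x_1,\dots,x_j,\partial_{j+1}f-s)$. Hence
$$N_j=2^k(\gamma^j+\lambda^j).$$
Second, property (iii) gives
$$N_j=2e_j+\langle x_1,\dots,x_j,\ \omega_{j+1},\dots,\omega_n\rangle .$$
For $j=0$ the last term is $\nu$, and $\gamma^0=0$. This gives the formula for $\lambda^0$.

For $j\ge1$, replace $x_j$ by $x_j-s$ in the last term. A zero with $t=0$ would now be a point of $Z_{j-1}$ with $x_j\ne0$, and Lemma 1.6 excludes this. The zeros with $t\ne0$ form the inverse image of $\Gamma^j\cap V(x_1,\dots,x_{j-1},x_j-s)$. No point of this intersection lies on $\Sigma$, because $\Gamma^j\cap\Sigma\subset\Gamma^{j-1}\cup\Lambda^{j-1}$. So the last term is $2^k\gamma^j$, and $2^k\lambda^j=2e_j$. ∎

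**Corollary (1.8)** *The number $\mu$ in Theorem 1.5 is*
$$\mu=\sum_{j=0}^q(-1)^j\lambda^j-\kappa=2^{-k}\nu+2^{1-k}\sum_{j=0}^q(-1)^je_j-\kappa,$$
*where $\kappa=(-1)^{q-p}$ if $p<q$, and $\kappa=0$ if $p\ge q$.*

**Proof.** Theorem 1.5 gives $\widetilde\chi(M(f))=(-1)^{n-1}(\mu+\kappa)$. Compare this with Massey's formula and apply Theorem 1.7. ∎

We can now say exactly how far the formulas of [8] remain valid. Let $m(\Sigma)$ be the multiplicity of $\Sigma$ at $0$. As usual, $\binom pi=0$ for $i>p$.

**Theorem (1.9)** *If $f$ is admissible, then*
$$\lambda^{q-i}\ge m(\Sigma)\,2^i\binom pi,\qquad 0\le i\le q .$$
*Moreover, the following conditions are equivalent:*

(a) *$f$ is mild at the origin;*

(b) *$\lambda^{q-i}=2^i\binom pi$ for all $0\le i\le q$;*

(c) *$\lambda^0=2^q\binom pq$.*

*When they hold, $p\le q$ and $M(f)\simeq S^{n-q+p-1}$.*

**Proof.** Arrange that $H(0)=\mathrm{diag}(0_p,1_{k-p})$. Put $j=q-i$ and $\Sigma_j=V(g,x_1,\dots,x_j)$. This is a complete intersection of dimension $i$ and multiplicity $m(\Sigma)$. By (iii),
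$$e_j=[\,Hb,\ \omega_{j+2},\dots,\omega_n\,]_{\Sigma_j\times\mathbf P},$$
and the list contains $k+i-1$ sections of $\mathcal O(2)$. If $i=0$, then (i) gives $e_q=2^{k-1}m(\Sigma)$, so $\lambda^q=m(\Sigma)$.

Let $i\ge1$, and pull back to the blowup of $\Sigma_j$ at $0$. Let $E$ be the exceptional divisor and $\rho$ the section of $\mathcal O(E)$ defining it. Put $h=c_1(\mathcal O(-E))$ and $z=c_1(\mathcal O_{\mathbf P}(1))$. Then $\int_Eh^{i-1}=m(\Sigma)$.

The first $p$ rows of $H$ vanish at $0$. So for $l\le p$ we can write $(Hb)_l=\rho\,\sigma_l$, where $\sigma_l$ is a section of a globally generated bundle of class $h+z$. Removing the factors $\rho$ one at a time by (iii), we get
$$
\begin{aligned}
e_j&=r_j+\sum_{l=1}^p\int_{E\times\mathbf P}(h+z)^{l-1}z^{k-l}(2z)^{k+i-1}\\
&=r_j+2^{k+i-1}m(\Sigma)\sum_{l=1}^p\binom{l-1}{i-1}
=r_j+2^{k+i-1}m(\Sigma)\binom pi ,
\end{aligned}
$$
where
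$$r_j=[\,\sigma_1,\dots,\sigma_p,\ (Hb)_{p+1},\dots,(Hb)_k,\ \omega_{j+2},\dots,\omega_n\,].$$
By (iv), $r_j\ge0$.

Next consider $\nu$. The part of $V(g-tb)$ with $t\neq0$ has dimension $n+k$, and the part with $t=0$ has dimension $n+k-1$. So $V(g-tb)$ is a complete intersection in $U\times\mathbf L$, and $\nu$ is an intersection number on it of sections of $\mathcal O(1)$ and $\mathcal O(2)$. Their zero set is
$$\{(0,[b:c])\in0\times\mathbf P:\ H(0)b=0,\ \omega_0(c^2,b)=0\}.$$
By (iv), $\nu\ge0$, with equality exactly when $f$ is mild at $0$. Theorem 1.7 now gives the inequalities, and also the implication (c)⇒(a). The implication (b)⇒(c) is trivial.

Assume (a). Then $m(\Sigma)=1$ and $\nu=0$, so (b) will follow once we show that the system defining $r_j$ has no zeros. Let $H'$ be the upper left $p\times p$ block of $H$, write $b=(b',b'')$, and consider the linearized data
$$g_*(x)=dg(0)x,\qquad H_*(x)=\mathrm{diag}\bigl(dH'(0)x,\ 1_{k-p}\bigr).$$
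If $H_*(x)b=0$, then $b''=0$. In that case $H(0)b=0$, and the covector attached to $(g_*,H_*)$ at $x$ equals $\omega_0(a,b)$. Hence $g_*^tH_*g_*$ is mild at every point of $V(g_*)=T_0\Sigma$. We may take the coordinates generic for this germ as well.

By Lemma 1.6, a zero of the system defining $r_j$ lies on $E\times\mathbf P$. It therefore consists of a nonzero vector $v\in T_0\Sigma_j$, up to scale, and a point $[b:c]$, with
$$b''=0,\qquad (dH'(0)v)\,b'=0,\qquad \omega_{j+2}=\dots=\omega_n=0\ \text{ at }(0,[b:c]).$$
These equations say that $(v,[b:c])$ lies in the set $Z_j$ of the linearized data. Since $v\neq0$ can be taken arbitrarily small, this contradicts Lemma 1.6. So $r_j=0$, and (b) holds.

Finally, (a) provides $q$ quadratic forms on $\ker H(0)$ with no common nontrivial zero, so $p\le q$. Then (b) gives $\sum_j(-1)^j\lambda^j=(-1)^{q-p}$. By Corollary 1.8, $\mu=0$ if $p<q$, and $\mu=1$ if $p=q$. In both cases $M(f)\simeq S^{n-q+p-1}$. In the remaining case $(k,p)=(1,0)$, the germ is the square of a coordinate and $M(f)\simeq S^0$. ∎

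The type $D(q,p)$ requires $q\ge p(p+1)/2$, whereas mild germs exist as soon as $q\ge p$. So Theorem 1.9 extends Corollaries 1.2 and 1.7 of [8] even in the case where the answer is unchanged.

For homogeneous germs, the numbers $e_j$ can be evaluated in closed form.

**Proposition (1.10)** *Suppose each $g_l$ is homogeneous of degree $d_l$, and $f$ is admissible and homogeneous of degree $d$. For $0\le i<q$, the Lê number $\lambda^{q-i}$ is the coefficient of $s^i$ in*
$$L(s)=\prod_{l=1}^k\frac{d_l\,\bigl(1+(d-2d_l+1)s\bigr)}{\bigl(1-(d-2d_l-1)s\bigr)\bigl(1-(d_l-1)s\bigr)} .$$
*The remaining Lê number is*
$$\lambda^0=(d-1)^n-\sum_{j=1}^q(d-1)^j\lambda^j .$$

**Proof.** We may take $H_{lm}$ homogeneous of degree $d-d_l-d_m$, and zero if this number is negative. Let $\mathbf C^*$ act on $\mathbf C^n\times\mathbf P$ with weight $2$ on each coordinate of $\mathbf C^n$, weight $2d_l$ on $b_l$, and weight $d-d_l$ on $c_l$.

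Let $z$ be the equivariant hyperplane class of $\mathbf P$. Normalize the equivariant parameter $\theta$ so that a form of degree $r$ in $(b,c)$ and of weight $2w$ is an invariant section of a bundle of class $rz+w\theta$. The rational equivariant cohomology of $\mathbf P$ is then $\mathbf Q[z,\theta]/(\Delta)$, where
$$\Delta=\prod_{l=1}^k(z+d_l\theta)\Bigl(z+\frac{d-d_l}2\,\theta\Bigr).$$
The integral over $\mathbf P$ of a polynomial $\psi$ is the coefficient of $z^{-1}$ in the expansion of $\psi/\Delta$ at $z=\infty$.

The sections $g_l$, $(Hb)_l$, $x_m$ and $\omega_m$ have classes
$$d_l\theta,\qquad z+(d-d_l)\theta,\qquad \theta,\qquad 2z+(d-1)\theta .$$
By Lemma 1.6 and homogeneity, the system defining $e_j$ has all its zeros in $0\times\mathbf P$. Its localized equivariant Chern class is therefore the Thom class of $0\times\mathbf P$ times a class $\alpha$ on $\mathbf P$, and $e_j=\int_{\mathbf P}\alpha$. Restricting to $0\times\mathbf P$ shows that $\theta^n\alpha$ is the product of the classes of the sections.

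Set $\theta=1$. Then $e_{q-i}$ is the coefficient of $z^{-1}$ in the expansion at infinity of
$$(2z+d-1)^{k+i-1}\prod_{l=1}^k\frac{d_l\,(z+d-d_l)}{(z+d_l)\bigl(z+(d-d_l)/2\bigr)} .$$
With $w=2z+d-1$, this function becomes $2^kw^{i-1}L(1/w)$, and $dz=dw/2$. So $e_{q-i}$ is $2^{k-1}$ times the coefficient of $s^i$ in $L$. The first assertion now follows from Theorem 1.7.

For the second, the polar and Lê cycles are cones, so Bézout's theorem gives $\gamma^j+\lambda^j=(d-1)\gamma^{j+1}$. Since $\gamma^0=0$ and $\gamma^n=1$, we obtain $\sum_j(d-1)^j\lambda^j=(d-1)^n$. This last identity is Massey's Plücker formula [12]. ∎

When $d=3$ and every $d_l=1$, we have $p=k$ and $L(s)=(1+2s)^p$. This recovers Theorem 1.6 of [8]. We close with an example whose singular locus has dimension four.

**Example (1.11)** Let $f$ be a general quartic form on $\mathbf C^6$ in the ideal $(y_1,y_2)^2$, where $y_1,y_2$ are two of the coordinates. Here $q=4$ and $k=p=2$. By Bertini's theorem, $f$ has no critical point off $\Sigma$, and the divisor $b^tHb=0$ in $\mathbf P^3\times\mathbf P^1$ is smooth. So $f$ is admissible. We have
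$$L(s)=\frac{(1+3s)^2}{(1-s)^2}=1+8s+24s^2+40s^3+\cdots,$$
and therefore
$$(\lambda^4,\lambda^3,\lambda^2,\lambda^1,\lambda^0)=(1,8,24,40,96).$$
The alternating sum is $73$ and $\kappa=1$. Theorem 1.5 and Corollary 1.8 give
$$M(f)\simeq S^3\vee\bigvee_{72}S^5 .$$
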